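\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}

\title[An irrationality measure for a prime factor series]{An irrationality measure for a prime factor series, and Lambert series over almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Write $\omega(n)$ for the number of primes dividing $n$. We prove, unconditionally and effectively, that
\[
\Big|\sum_{n=1}^\infty \frac{\omega(n)}{2^n}-\frac aq\Big|>\exp\big(-\exp((\log q)^{0.692})\big)
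\]
for all large $q$, with a smaller exponent in every larger base. We also prove Erd\H{o}s's conjecture that $\sum_{m\in A}1/(2^m-1)$ is irrational for every infinite set $A$ on which $\omega$ is bounded. The latter result holds with weights and in Pisot bases. It implies that $1$ and the numbers $\sum_n\omega(n)^j/2^n$, $j\geq1$, are linearly independent over $\mathbb{Q}$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $t\geq2$, put
\[
\alpha_t=\sum_{n\geq1}\frac{\omega(n)}{t^n}=\sum_p\frac1{t^p-1},
\]
where $\omega(n)$ counts the primes dividing $n$. The question of whether $\alpha_t$ is irrational goes back to Erd\H{o}s \cite{Erdos1948}. Pratt \cite{Pratt} showed that it is, assuming a uniform prime tuples conjecture. Tao and Ter\"av\"ainen \cite{TT} then proved unconditionally that $\alpha_2$ is irrational, and noted that their method adapts to every integer base. Their proof relies on a two-point correlation estimate for multiplicative functions, derived from work of Pilatte.

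We strengthen these results in two directions. The first is quantitative. Let $\rho$ be the Dickman function, and define
\[
\theta_t=\Big(1+\int_0^\infty\max\{2\rho(v)\log t-1,\,0\}\,dv\Big)^{-1}.
\]
Thus $\theta_2=0.6918\ldots$, $\theta_3=0.3858\ldots$, and $\theta_t<1/(2\log t)$ for every $t\geq2$.

\begin{theorem}\label{thm:measure}
Let $t\geq2$ be an integer and let $\theta>\theta_t$. There is an effectively computable $q_0=q_0(t,\theta)$ such that
\[
\Big|\sum_{n\geq1}\frac{\omega(n)}{t^n}-\frac aq\Big|>\exp\big(-\exp((\log q)^\theta)\big)
\]
for all integers $a$ and $q$ with $q\geq q_0$.
\end{theorem}

Since $\theta_t<1$, the left side exceeds $\exp(-q^\varepsilon)$ for every $\varepsilon>0$ once $q$ is large. We know of no earlier irrationality measure for $\alpha_t$. The fraction $a/q$ need not be reduced, so the theorem contains a new proof of irrationality, and this proof uses no correlation estimates for multiplicative functions.

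The second direction concerns Erd\H{o}s's conjecture \cite[p. 62]{EG1980} that $\sum_{m\in A}1/(2^m-1)$ is irrational for every infinite set $A$ of positive integers\footnote{This is \url{https://www.erdosproblems.com/257}.}. Erd\H{o}s \cite{Erdos1968} proved this when the elements of $A$ are pairwise coprime and have a convergent reciprocal sum, and further cases appear in \cite{DT}. The theorem of Tao and Ter\"av\"ainen is the case where $A$ is the set of all primes. We treat arbitrary sets of almost primes.

Call $t\in\mathbb{C}$ a \emph{Pisot base} if it is an algebraic integer, $|t|>1$, and all of its conjugates other than $t$ and $\overline t$ lie in the open unit disc. Examples are the Pisot numbers and the integers with $|t|\geq2$. Let $\Omega(n)$ count the prime factors of $n$ with multiplicity.

\begin{theorem}\label{thm:lambert}
Let $t$ be a Pisot base, and let $\mathcal{O}$ be the ring of integers of $\mathbb{Q}(t)$. Let $f:\mathbb{N}\to\mathcal{O}$ have infinite support. Suppose that $\omega$ is bounded on the support of $f$, and that for some constant $C$ all conjugates of $f(m)$ have modulus at most $C(1+\Omega(m))^C$. Then
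\[
\sum_{m\geq1}\frac{f(m)}{t^m-1}\notin\mathbb{Q}(t).
\]
\end{theorem}

In particular, Erd\H{o}s's conjecture holds for every infinite set on which $\omega$ is bounded. Since the weights may change sign, we also obtain linear independence.

\begin{corollary}\label{cor:indep}
Let $t$ be a Pisot base. Then $1$ and the numbers
\[
\sum_{n\geq1}\frac{\omega(n)^i\,\Omega(n)^j}{t^{\ell n}}\qquad(i,j\geq0,\quad i+j\geq1,\quad \ell\geq1)
\]
are linearly independent over $\mathbb{Q}(t)$.
\end{corollary}

These results fall short of what one would most like to know. Theorem \ref{thm:measure} does not exclude that $\alpha_t$ is a Liouville number, we do not prove that $\alpha_t$ is transcendental, and we do not settle Erd\H{o}s's conjecture for general $A$.

Both proofs start from an idea of Tao and Ter\"av\"ainen: since $\omega(dn)$ is nearly $\omega(n)$, rationality constrains $\omega$ along progressions of difference $d$ as well as along consecutive integers. For Theorem \ref{thm:measure} we show that these constraints define a sparse lattice, and we apply the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}. For Theorem \ref{thm:lambert} we follow \cite{TT} in combining progressions so that their first $K$ terms cancel. We need only $\exp((\log K)^{O(1)})$ progressions, rather than a cube of $2^K$ of them, and this saving lets us iterate. The construction combines a quadratic device of Green and Ruzsa \cite{GR} with a pigeonhole argument of a kind used in discrete tomography \cite{AL}.

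Throughout, $p$ denotes a prime, $\mathbf{1}_E$ is the indicator of a condition $E$, and $\|\cdot\|$ is the Euclidean norm. We write $\E$ for the average over $n$ in a finite set $\mathcal{N}$, which is specified in each proof. In Sections \ref{sec:measure} and \ref{sec:spread}, asymptotic notation refers to $q\to\infty$, and all constants are effective and depend only on $t$ and $\theta$. Sections \ref{sec:lambert} and \ref{sec:cancel} are independent of those two sections and have their own parameters.

\section{Proof of Theorem \ref{thm:measure}}\label{sec:measure}

We deduce the theorem from Proposition \ref{prop:spread} below, which says that certain vectors built from values of $\omega$ are well spread out. We first fix the parameters.

Fix $\vartheta$ with $\theta_t<\vartheta<\min(\theta,1)$. As $2\log t>1$, there is a unique $u>1$ with $2\rho(u)\log t=1$. Writing $G=\int_0^u\rho(v)\,dv$, we have
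\begin{equation}\label{eq:G}
2G\log t=1/\theta_t+u-1>1/\vartheta+u-1.
\end{equation}
For large $q$, set
\[
y=(\log q)^\vartheta,\qquad D=y^u,\qquad L=\lfloor D\log q\rfloor,\qquad x=\exp\big(y(\log L)^3\big).
\]
Let $\mathcal{D}$ be the set of positive integers $d\leq D$ with no prime factor exceeding $y$, and put
\[
L_d=\lfloor L/d\rfloor,\qquad M=L+|\mathcal{D}|,\qquad Q=\lcm\{d^2:d\in\mathcal{D}\}.
\]
Let $\mathcal{N}$ be the set of positive multiples of $Q$ up to $x$. We have $\log Q\leq2\pi(y)\log D\ll y$, so $Q$ and $L$ are both $x^{o(1)}$. Also $M=(1+o(1))L$.

Dickman's theorem \cite[Theorem 7.2]{MV} and partial summation give $\sum_{d\in\mathcal{D}}1/d=(G+o(1))\log y$. Since $|\mathcal{D}|\log q\ll L$, it follows that
\[
\sum_{d\in\mathcal{D}}(L_d\log t-\log q)=(G\log t+o(1))M\log y.
\]
On the other hand $\log L=(1/\vartheta+u+o(1))\log y$, where $1/\vartheta+u>2$. By \eqref{eq:G}, we may therefore fix a small $\delta>0$ such that, for all large $q$,
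\begin{equation}\label{eq:delta}
y\leq L^{1/2-\delta}\qquad\text{and}\qquad\prod_{d\in\mathcal{D}}\frac{t^{L_d}}q\geq\big(L^{1/2+2\delta}y^{-1/2}\big)^M.
\end{equation}
In particular $\log x\leq L^{1/2}$. Put $R=L^{(1+\delta)/2}$.

If $n\in\mathcal{N}$ and $d\in\mathcal{D}$, then $d$ divides $n/d$. Hence, for $h\geq1$,
\begin{equation}\label{eq:dilation}
\omega(n/d+h)=\omega(n+dh)-\#\{p:p\mid d,\ p\nmid h\},
\end{equation}
and the last term does not depend on $n$. Finally, define the tails
\[
T(m)=\sum_{h\geq1}\frac{\omega(m+h)}{t^h}=t^m\Big(\alpha_t-\sum_{j\leq m}\frac{\omega(j)}{t^j}\Big).
\]

\begin{proposition}\label{prop:spread}
Let $q$ be large. For $n\in\mathcal{N}$ and $d\in\mathcal{D}$, let $\tau_d(n)$ be real numbers with $|\tau_d(n)-T(n/d+L_d)|\leq t^{-x}$, and put
\[
v(n)=\big((\omega(n+s))_{1\leq s\leq L},\ (\tau_d(n))_{d\in\mathcal{D}}\big)\in\mathbb{R}^M.
\]
Then the following hold.
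\begin{enumerate}
\item\label{item:span} The differences $v(n)-v(n')$, with $n,n'\in\mathcal{N}$, span $\mathbb{R}^M$.
\item\label{item:many} If $\Pi$ is an orthogonal projection of $\mathbb{R}^M$ of rank at least $\delta L/2$, then the set $\{\Pi v(n):n\in\mathcal{N},\ \|v(n)\|\leq R\}$ has more than $e^y$ elements.
\end{enumerate}
\end{proposition}

We also need the main theorem of \cite{RSD}. Here sublattices may have any rank, the determinant of a lattice is its covolume in its real span, and $\det\{0\}=1$.

\begin{lemma}[Reverse Minkowski theorem]\label{lem:RM}
Let $\Gamma$ be a Euclidean lattice of rank $\ell\geq1$, all of whose sublattices have determinant at least $1$. Then
\[
\sum_{w\in\Gamma}\exp\big(-100\pi(\log\ell+2)^2\|w\|^2\big)\leq\frac32.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:measure} assuming Proposition \ref{prop:spread}]
For large $q$ we have $3x\log t\leq\exp((\log q)^\theta)$. It therefore suffices to derive a contradiction from $|\alpha_t-a/q|\leq t^{-3x}$. Put
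\[
T^*(m)=t^m\Big(\frac aq-\sum_{j\leq m}\frac{\omega(j)}{t^j}\Big)\in\frac1q\mathbb{Z}.
\]
Then $|T^*(m)-T(m)|\leq t^{-x}$ for $m\leq2x$, so we may take $\tau_d(n)=T^*(n/d+L_d)$ in Proposition \ref{prop:spread}.

Let $\Gamma\subseteq\mathbb{R}^M$ be the lattice of all $(w,\tau)\in\mathbb{Z}^L\times\mathbb{R}^{\mathcal{D}}$ such that
\begin{equation}\label{eq:lattice}
\sum_{h\leq L_d}\frac{w_{dh}}{t^h}+\frac{\tau_d}{t^{L_d}}\in\frac1q\mathbb{Z}\qquad\text{for every }d\in\mathcal{D}.
\end{equation}
Its determinant is the product in \eqref{eq:delta}. For $(w,\tau)=v(n)-v(n')$, identity \eqref{eq:dilation} shows that the left side of \eqref{eq:lattice} equals $T^*(n/d)-T^*(n'/d)$. Thus every difference $v(n)-v(n')$ lies in $\Gamma$. These differences have length at most $L^2$, because their coordinates are $O(\log x)$.

Put $B=L^{1/2+\delta}y^{-1/2}\geq1$. A lattice has only finitely many sublattices of determinant below a given bound, so we may choose a sublattice $\Gamma_0\subseteq\Gamma$, possibly zero, which minimizes $\det\Gamma_0/B^{\rank\Gamma_0}$. By minimality, $\Gamma_0$ is the intersection of $\Gamma$ with a subspace, and $\det\Gamma_0\leq B^M$. Let $\Pi$ be the orthogonal projection onto $\Gamma_0^\perp$, and let $\ell$ be its rank. Then $\Pi\Gamma$ is a lattice, and \eqref{eq:delta} gives
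\[
\det\Pi\Gamma=\det\Gamma/\det\Gamma_0\geq L^{\delta M}.
\]
By part \eqref{item:span} of Proposition \ref{prop:spread}, $\Pi\Gamma$ contains $\ell$ linearly independent vectors of length at most $L^2$. Hence $\det\Pi\Gamma\leq L^{2\ell}$, and so $\ell\geq\delta L/2$.

If $\Gamma'$ is a sublattice of $\Pi\Gamma$, then its preimage in $\Gamma$ has determinant $\det\Gamma_0\det\Gamma'$. Minimality therefore gives $\det\Gamma'\geq B^{\rank\Gamma'}$, and Lemma \ref{lem:RM} applies to $B^{-1}\Pi\Gamma$. Since $R^2/B^2=yL^{-\delta}$, the number of points of $\Pi\Gamma$ of length at most $2R$ is at most
\[
\tfrac32\exp\big(400\pi(\log M+2)^2yL^{-\delta}\big)\leq e^y.
\]
Any two elements of the set in part \eqref{item:many} of Proposition \ref{prop:spread} differ by such a point. That set thus has at most $e^y$ elements, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:spread}}\label{sec:spread}

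The difficulty is that we cannot control the joint behavior of the large prime factors of $n+1,n+2,\ldots$. We therefore use only statistics that are linear in $\omega$. For part \eqref{item:span} we compare mean values in two residue classes. For part \eqref{item:many} we show that $\Pi v(n)$ correlates with a vector built from small primes, and that a function with few values cannot do so.

We begin with a crude moment bound.

\begin{lemma}\label{lem:moment}
Let $r\leq x^{1/10}$ and $s$ be positive integers. The average of $\omega(n+s)^4$ over the positive multiples $n\leq x$ of $Qr$ is $O((\log sL)^4)$.
\end{lemma}

\begin{proof}
A prime dividing both $Qr$ and $n+s$ divides $s$, and $n+s$ has $O(\log2s)$ prime factors larger than $x^{1/10}$. Hence
\[
\omega(n+s)\leq\sum_{p\leq x^{1/10},\ p\nmid Qr}\mathbf{1}_{p\mid n+s}+O(\log2s).
\]
If $m\leq x^{2/5}$ is coprime to $Qr$, then $m\mid n+s$ for a proportion $O(1/m)$ of the $n$. The fourth moment of the sum is therefore $\ll(\log\log x)^4\ll(\log L)^4$.
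\end{proof}

\subsection{The differences span}

\begin{lemma}\label{lem:independent}
For any real numbers $\gamma_s$, $1\leq s\leq L^5$, there are $n,n'\in\mathcal{N}$ with
\[
\Big|\sum_{s\leq L^5}\gamma_s\big(\omega(n+s)-\omega(n'+s)\big)\Big|\geq\max_{s\leq L^5}|\gamma_s|.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil(\log L)^2\rceil$. By the prime number theorem there is a set $\mathcal{R}$ of $L^{20}$ pairwise coprime integers, each a product of $J$ distinct primes from $(L^{21},2L^{21}]$. Every $r\in\mathcal{R}$ is coprime to $Q$ and satisfies $Qr=x^{o(1)}$. Define
\[
\mathcal{E}(r)=\sum_{\ell\leq\sqrt x}\ \sum_{\substack{\chi\,(r)\\ \chi\neq\chi_0}}\ \sum_{\psi\,(Q)}\Big|\sum_{\sqrt x<p\leq x/\ell}\chi(p)\psi(p)\Big|,
\]
where $\chi$ and $\psi$ run over Dirichlet characters. We use Vaughan's mean value theorem \cite[Chapter 28]{Dav}: for $z,P\geq2$,
\[
\sum_{m\leq P}\ \sideset{}{^*}\sum_{\chi\,(m)}\max_{w\leq z}\Big|\sum_{j\leq w}\Lambda(j)\chi(j)\Big|\ll(z+z^{5/6}P+z^{1/2}P^2)(\log zP)^4,
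\]
where the star restricts to primitive characters. The elements of $\mathcal{R}$ are pairwise coprime and $\chi\neq\chi_0$, so the primitive character inducing $\chi\psi$ determines the triple $(r,\chi,\psi)$. We take $z=x/\ell\geq\sqrt x$ and $P=x^{o(1)}$, discard prime powers, and use partial summation. This gives $\sum_{r\in\mathcal{R}}\mathcal{E}(r)\ll x(\log x)^5\leq xL^3$. Fix $r\in\mathcal{R}$ with $\mathcal{E}(r)\ll xL^{-17}$.

For $s\leq L^5$, let $A_s(c)$ be the average of $\omega(n+s)$ over those $n\in\mathcal{N}$ with $n\equiv c\pmod r$. If $c+s$ is coprime to $r$, then
\[
A_s(c)=\frac{Qr}{x\varphi(r)}\sum_{\chi\,(r)}\overline\chi(c+s)\sum_{\substack{p\ell\leq x\\ p\ell\equiv s\,(Q)}}\chi(p\ell)+O(x^{-1/2}).
\]
The term $\chi=\chi_0$ does not depend on $c$. Consider the terms $\chi\neq\chi_0$. For a fixed $p\leq\sqrt x$, the variable $\ell$ runs over a progression whose difference is coprime to $r$, so the sum over $\ell$ is $O(r)$. These primes contribute $O(Qr^2x^{-1/2})$ to $A_s(c)$. If $p>\sqrt x$, then the congruence forces $\gcd(\ell,Q)=\gcd(s,Q)\leq L^5$. For a fixed $\ell$, it thus confines $p$ to at most $L^5$ reduced classes modulo $Q$. Detecting these classes by characters, we see that such primes contribute
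\[
\ll\frac{Qr}{\varphi(Qr)}\cdot\frac{L^5\mathcal{E}(r)}x\ll L^{-11}.
\]
Hence $A_s(c)-A_s(c')\ll L^{-11}$ whenever $c+s$ and $c'+s$ are coprime to $r$.

Choose $s_0$ with $|\gamma_{s_0}|$ maximal. Every prime factor of $r$ exceeds $L^5$, so $A_s(-s_0)-A_s(0)\ll L^{-11}$ for $s\neq s_0$. On the other hand $A_{s_0}(-s_0)\geq J$, while $A_{s_0}(0)\ll\log L$ by Lemma \ref{lem:moment}. Therefore
\[
\Big|\sum_{s\leq L^5}\gamma_s\big(A_s(-s_0)-A_s(0)\big)\Big|\geq|\gamma_{s_0}|\big(J-O(\log L)\big)\geq|\gamma_{s_0}|,
\]
and some $n\equiv-s_0$ and $n'\equiv0\pmod r$ have the required property.
\end{proof}

\begin{proof}[Proof of part \eqref{item:span} of Proposition \ref{prop:spread}]
Suppose the differences do not span. Then there are real numbers $\mu_s,\lambda_d$, the largest of which has absolute value $1$, such that
\[
\sum_{s\leq L}\mu_s\omega(n+s)+\sum_{d\in\mathcal{D}}\lambda_d\tau_d(n)
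\]
is constant on $\mathcal{N}$. Define
\[
\gamma_s=\mu_s\quad(s\leq L),\qquad\qquad\gamma_s=\sum_{d\in\mathcal{D},\ d\mid s}\lambda_dt^{L_d-s/d}\quad(s>L).
\]
By \eqref{eq:dilation}, we have $\sum_{s\geq1}\gamma_s(\omega(n+s)-\omega(n'+s))\ll Dt^{-x}$ for all $n,n'\in\mathcal{N}$. For $s>L$ we have $|\gamma_s|\leq Dt^{L-s/D}$ and $\omega(n+s)\ll\log(x+s)$, so the terms with $s>L^5$ contribute $O(\exp(-L^4))$. Lemma \ref{lem:independent} now gives
\begin{equation}\label{eq:gamma small}
\max_{s\leq L^5}|\gamma_s|\ll\exp(-L^4).
\end{equation}

To bound the $\gamma_s$ from below, note that
\[
\sum_{s>L}\gamma_sz^s=\sum_{d\in\mathcal{D}}\lambda_d\frac{z^{d(L_d+1)}}{t-z^d}.
\]
The summands on the right have their poles on distinct circles. If some $\lambda_d\neq0$, then multiplying by $\prod_d(t-z^d)$ produces a nonzero polynomial of degree at most $L+D^2\leq L^2$, and so $\gamma_s\neq0$ for some $s\leq L^2$. It follows that the linear map $(\mu,\lambda)\mapsto(\gamma_s)_{s\leq L^2}$ is injective on $\mathbb{R}^M$. The entries of its matrix lie in $[0,1]\cap t^{-L^2}\mathbb{Z}$. Applying Cramer's rule to a nonsingular $M\times M$ submatrix, we obtain
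\[
\max_{s\leq L^2}|\gamma_s|\geq\frac{t^{-ML^2}}{M!}\geq\exp(-O(L^3)).
\]
This contradicts \eqref{eq:gamma small}.
\end{proof}

\subsection{Large projections take many values}

If a function $F$ is periodic modulo $m$, and $m$ is coprime to $Q$, then
\begin{equation}\label{eq:periodic}
\E F(n)=\frac1m\sum_{c=1}^mF(c)+O\Big(\frac{mQ}x\max|F|\Big).
\end{equation}
Let $Y=\exp((\log L)^2)$, let $\mathcal{P}$ be the set of primes in $(L,Y]$, and define $\sigma>0$ by
\[
\sigma^2=\sum_{p\in\mathcal{P}}\frac1p=\log\log L+o(1).
\]
Let $\xi(n)\in\mathbb{R}^M$ be the vector with coordinates
\[
\xi_s(n)=\sum_{p\in\mathcal{P}}\Big(\mathbf{1}_{p\mid n+s}-\frac1p\Big)\qquad(1\leq s\leq L),
\]
whose remaining $|\mathcal{D}|$ coordinates are zero.

\begin{lemma}\label{lem:few values}
Let $\mathcal{Z}\subseteq\mathbb{R}^M$ be a nonempty set of at most $e^y$ vectors, each of length at most $R$. Then $\E\max_{z\in\mathcal{Z}}|\langle\xi,z\rangle|=o(L)$.
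\end{lemma}

\begin{proof}
Fix $z\in\mathcal{Z}$, and write $\langle\xi,z\rangle=\sum_{p\in\mathcal{P}}U_p$, where
\[
U_p(n)=\sum_{s\leq L}z_s\Big(\mathbf{1}_{p\mid n+s}-\frac1p\Big).
\]
Since $p>L$, we have $|U_p|\leq2R$, and over a full period $U_p$ has mean zero and mean square at most $R^2/p$. Let $k=2\lceil y\rceil$.

Suppose for a moment that $n$ is uniformly distributed modulo $\prod_{p\in\mathcal{P}}p$, so that the $U_p$ are independent. As $e^w\leq1+w+w^2$ for $|w|\leq1$, the mean of $\exp(\pm\sum_pU_p/(2\sigma R))$ is then at most $\prod_p(1+1/(4\sigma^2p))\leq2$. The $k$th moment of $\sum_pU_p$ is therefore at most $2k!(2\sigma R)^k$.

The $k$th power of $\sum_pU_p$ is a sum of at most $Y^k$ functions, each bounded by $(2R)^k$ and periodic to a modulus at most $Y^k$ which is coprime to $Q$. Since $Y^{2k}Q=x^{o(1)}$, we conclude from \eqref{eq:periodic} that $\E\langle\xi,z\rangle^k\leq3k!(2\sigma R)^k$. By H\"older's inequality and \eqref{eq:delta},
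\[
\E\max_{z\in\mathcal{Z}}|\langle\xi,z\rangle|\leq\big(3e^yk!(2\sigma R)^k\big)^{1/k}\ll y\sigma R\leq\sigma L^{1-\delta/2}=o(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \eqref{item:many} of Proposition \ref{prop:spread}]
By \eqref{eq:dilation}, Lemma \ref{lem:moment} and Minkowski's inequality, each coordinate of $v$ has fourth moment $O((\log L)^4)$. Hence
\begin{equation}\label{eq:v fourth}
\E\|v\|^4\ll L^2(\log L)^4.
\end{equation}
Write $v=\xi+\eta+\zeta$, where for $s\leq L$
\[
\eta_s=\sigma^2+\sum_{p\leq x^{1/4},\ p\notin\mathcal{P}}\mathbf{1}_{p\mid n+s},\qquad\qquad\zeta_s=\sum_{p>x^{1/4}}\mathbf{1}_{p\mid n+s}\leq4,
\]
and where the coordinates $\tau_d$ are assigned to $\zeta$. Then
\[
\E\|\zeta\|^2\ll L+D(\log L)^2\ll L.
\]
For $p\mid Q$ the function $\mathbf{1}_{p\mid n+s}$ is constant on $\mathcal{N}$. Thus \eqref{eq:periodic} gives, for $s,s'\leq L$,
\[
\E\,\xi_s\eta_{s'}=O(x^{-1/3}),\qquad\qquad\E\,\xi_s\xi_{s'}=\sigma^2\mathbf{1}_{s=s'}-\beta+O(x^{-1/3}),
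\]
where $\beta=\sum_{p\in\mathcal{P}}p^{-2}\leq1/L$. It follows that $\E\langle\xi,\Pi\eta\rangle=o(1)$, and by Cauchy--Schwarz that $\E\langle\xi,\Pi\zeta\rangle\ll\sigma L$. The matrix of $\Pi$ satisfies $\sum_{s,s'\leq L}\Pi_{ss'}\leq L$, and its diagonal entries lie in $[0,1]$ and sum to its rank. Therefore
\[
\E\langle\xi,\Pi\xi\rangle\geq\sigma^2\sum_{s\leq L}\Pi_{ss}-2\geq\sigma^2\big(\delta L/2-|\mathcal{D}|\big)-2\geq\delta\sigma^2L/3.
\]
Since $\sigma\to\infty$, these three estimates yield
\begin{equation}\label{eq:correlation}
\E\langle\xi,\Pi v\rangle\geq L.
\end{equation}

If $\|v\|>R$, then $\|\xi\|\leq\|v\|+\sigma^2L^{1/2}\leq2\|v\|$. By \eqref{eq:v fourth}, such $n$ contribute at most $2R^{-2}\E\|v\|^4=o(L)$ to the left side of \eqref{eq:correlation}. If $\Pi v$ took at most $e^y$ values on the remaining $n$, then these would also contribute $o(L)$, by Lemma \ref{lem:few values}. This would contradict \eqref{eq:correlation}.
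\end{proof}

\section{Proof of Theorem \ref{thm:lambert}}\label{sec:lambert}

The theorem rests on the following combinatorial statement.

\begin{proposition}\label{prop:cancel}
Fix $k\geq1$. Let $K$ be a large integer, and let $b$ be a positive integer with $\omega(b)\leq k$. Then there are a number $B\leq\exp((\log K)^{O_k(1)})$, a positive integer $Q$ coprime to $b$, an integer $n_0$, and triples of integers $(c_i,a_i,d_i)_{1\leq i\leq I}$ with the following properties.
\begin{enumerate}
\item\label{item:triples} Each $c_i$ is $\pm1$, the $d_i$ are distinct positive divisors of $Q$, and $d_i\mid n_0+a_i$.
\item\label{item:sizes} We have $1\leq I\leq B$, $Q\leq e^B$ and $|a_i|\leq e^B$.
\item\label{item:cancel} If $\omega(m)\leq k$, then for all $n\equiv n_0\pmod Q$ and $1\leq h\leq K$,
\begin{equation}\label{eq:cancel}
\sum_{i\leq I}c_i\,\mathbf{1}_{m\mid(n+a_i)/d_i+h}=0.
\end{equation}
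\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lambert} assuming Proposition \ref{prop:cancel}]
Suppose that the series has a value $\alpha\in\mathbb{Q}(t)$, and choose a positive integer $q$ with $q\alpha\in\mathcal{O}$. After deleting finitely many terms, we may assume that the maximum $k$ of $\omega$ on the support of $f$ is attained infinitely often. We may also take $C$ to be an integer. Implied constants may depend on $t$, $f$, $C$ and $q$.

Put $g(n)=\sum_{m\mid n}f(m)$, so that $\alpha=\sum_ng(n)t^{-n}$. An integer $n$ has at most $(1+\Omega(n))^k$ divisors $m$ with $\omega(m)\leq k$, so all conjugates of $g(n)$ are $\ll(1+\Omega(n))^{C+k}$. The tails
\begin{equation}\label{eq:tail g}
T(m)=\sum_{h\geq1}\frac{g(m+h)}{t^h}=t^m\alpha-\sum_{j\leq m}g(j)t^{m-j}
\end{equation}
lie in $q^{-1}\mathcal{O}$. We construct a combination $S(n)$ of tails which vanishes for nearly all $n$, yet has a Fourier coefficient that is not too small.

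\emph{Choice of parameters.} For $b$ with $\omega(b)=k$, put
\[
\phi(b)=\sum_{b\mid m}\frac{f(m)}m.
\]
Every $m$ which contributes has the same prime factors as $b$. There are $O((\log z)^k)$ such $m$ up to $z$, so the series converges absolutely. M\"obius inversion gives $\sum_{\ell\mid b}\mu(\ell)\phi(b\ell)=f(b)/b$. If $b$ is large and $f(b)\neq0$, then taking the norm shows that $|f(b)|\geq(\log b)^{-O(1)}$, and so $|\phi(b\ell)|\geq b^{-2}$ for some $\ell\mid b$. Hence there are arbitrarily large $b$ with
\begin{equation}\label{eq:phi}
\omega(b)=k,\qquad|\phi(b)|\geq b^{-2}.
\end{equation}
We let $b\to\infty$ through such values, and apply Proposition \ref{prop:cancel} with $K=\lceil(\log\log b)^2\rceil$. Then $B\leq(\log b)^{o(1)}$, so that $e^{O(B)}=b^{o(1)}$. Put $x=\exp(b^{30})$, let $\mathcal{N}$ be the set of $n\equiv n_0\pmod Q$ with $x<n\leq2x$, and define
\[
m_i=m_i(n)=\frac{n+a_i}{d_i}\in[1,3x],\qquad\qquad S(n)=\sum_{i\leq I}c_iT(m_i).
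\]

\emph{The upper bound.} Choose $\varrho<1$ at least as large as $|t|^{-1/2}$ and as the moduli of the conjugates of $t$ in the unit disc. Put
\[
V(n)=\sum_{i\leq I}\ \sum_{h>-m_i}\varrho^{|h|}\big(1+\Omega(m_i+h)\big)^{C+k}.
\]
By \eqref{eq:cancel} we have $\sum_ic_ig(m_i+h)=0$ for $1\leq h\leq K$, and hence $S(n)\ll\varrho^KV(n)$. The same bound holds for the complex conjugate of $S(n)$. Under every other embedding of $\mathbb{Q}(t)$, the last expression in \eqref{eq:tail g} shows that the image of $S(n)$ is $\ll V(n)$. Now $qS(n)\in\mathcal{O}$, so on taking norms we find a constant $c>0$ such that
\begin{equation}\label{eq:V large}
S(n)\neq0\quad\text{implies}\quad V(n)\geq e^{cK}.
\end{equation}

We use the standard estimate \cite[Section 7.4]{MV}
\begin{equation}\label{eq:three halves}
\sum_{m\leq z}(3/2)^{\Omega(m)}\ll z(\log z)^{1/2}.
\end{equation}
Since $|\mathcal{N}|\gg x/Q$, it shows for each $i$ and $h$ that
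\[
\E\,\mathbf{1}_{h>-m_i}(3/2)^{\Omega(m_i+h)}\ll b^{16}(1+|h|)^2.
\]
Let $\ell=\lceil\log b\rceil$. We apply the inequality $w^j\leq(3j)^j(3/2)^w$, valid for $w\geq0$, with $j=(C+k)\ell$. Together with Minkowski's inequality, it gives
\[
(\E V^\ell)^{1/\ell}\ll B\ell^{C+k}\leq e^{O(\sqrt K)}.
\]
Thus $\E V^\ell\leq e^{cK\ell/2}$ for large $b$, and \eqref{eq:V large} yields
\begin{equation}\label{eq:S small}
\E|S(n)|\ll e^{-cK(\ell-1)}\E V^\ell\leq b^{-10}.
\end{equation}

\emph{The lower bound.} Consider the rational function
\[
F(z)=\sum_{i\leq I}c_i\frac{z^{a_i+d_i}}{t-z^{d_i}},
\]
which on the unit circle equals $\sum_ic_i\sum_{h\geq1}t^{-h}z^{a_i+d_ih}$. The $d_i$ are distinct, so the nonzero poles of the summands lie on distinct circles, and $F\neq0$. Therefore $F(z)\prod_i(t-z^{d_i})$ is a nonzero Laurent polynomial. Its coefficients lie in $\mathcal{O}$ and all their conjugates are at most $e^{O(B)}$ in modulus, so one of them has modulus at least $e^{-O(B)}$. It follows that
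\[
\max_{|z|=1}|F(z)|\geq e^{-O(B)}=b^{-o(1)}.
\]
Also $F'(z)\ll Be^B=b^{o(1)}$ on the unit circle. As $\omega(b)=k$, inclusion-exclusion shows that the gaps between integers coprime to $b$ are $O(1)$. We may therefore fix a primitive $b$th root of unity $z$ with $|F(z)|\geq b^{-1}$.

Fix $i\leq I$, $1\leq h\leq x$, and $m\leq4x$ in the support of $f$. The $n\in\mathcal{N}$ with $m\mid m_i+h$, if there are any, form a progression of difference $Qm'$ for some $m'\mid m$. If $b\nmid m$, then $z^{Qm'}\neq1$, and the sum of $z^{-n}$ over this progression is $O(b)$. If $b\mid m$, then $m$ has the same prime factors as $b$, and so is coprime to $Q$. The progression then has $|\mathcal{N}|/m+O(1)$ elements, and $z^{-n}=z^{a_i+d_ih}$ on it. Summing over $m$ gives
\[
\E\,g(m_i+h)z^{-n}=\phi(b)z^{a_i+d_ih}+O\Big(x^{-1/2}+\frac{bQ}x\sum_{m\leq4x}|f(m)|\Big).
\]
By the Hardy--Ramanujan inequality \cite{HR}, the support of $f$ has $\ll x(\log\log x)^{k-1}/\log x$ elements up to $4x$. Cauchy--Schwarz and \eqref{eq:three halves} then give $\sum_{m\leq4x}|f(m)|\ll x(\log x)^{-1/5}=xb^{-6}$. We multiply by $c_it^{-h}$ and sum over $i$ and $h$. The terms with $h>x$ are negligible, and we obtain
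\[
\E\,S(n)z^{-n}=\phi(b)F(z)+O(b^{-4}).
\]
By \eqref{eq:phi} the main term has modulus at least $b^{-3}$. This contradicts \eqref{eq:S small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
A nontrivial relation would give finitely many polynomials $P_\ell\in\mathcal{O}[X,Y]$, without constant terms and not all zero, such that
\[
\sum_\ell\sum_{n\geq1}P_\ell(\omega(n),\Omega(n))\,t^{-\ell n}\in\mathbb{Q}(t).
\]
The left side equals $\sum_mf(m)/(t^m-1)$, where
\[
f(m)=\sum_{\ell\mid m}f_\ell(m/\ell),\qquad\qquad f_\ell(m)=\sum_{n\mid m}\mu(m/n)P_\ell(\omega(n),\Omega(n)).
\]
The value $f_\ell(m)$ is an $\omega(m)$-fold finite difference of $P_\ell$, and it depends only on the exponents in the factorization of $m$. It vanishes when $\omega(m)>\deg P_\ell$, and its conjugates are bounded by a polynomial in $\Omega(m)$. We thus contradict Theorem \ref{thm:lambert} once we show that $f$ has infinite support.

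Let $\ell$ be least with $P_\ell\neq0$. The pair $(\omega(n),\Omega(n))$ takes every value $(i,j)$ with $1\leq i\leq j$, so $f_\ell(m)\neq0$ for some $m$. Here $m>1$, since $f_\ell(1)=P_\ell(0,0)=0$. Replacing the prime factors of $m$ by large primes, we find infinitely many $m$ with $f(\ell m)=f_\ell(m)\neq0$.
\end{proof}

\section{Proof of Proposition \ref{prop:cancel}}\label{sec:cancel}

We build the triples in $k+1$ rounds. Each round introduces new moduli, and establishes \eqref{eq:cancel} for every $m$ coprime to them. An integer with at most $k$ prime factors is coprime to the moduli of at least one round.

To keep track of sizes, for $\kappa\geq2$ we call a set of integers \emph{$\kappa$-structured} if it is contained in a set
\begin{equation}\label{eq:box}
\{x_1\gamma_1+\cdots+x_r\gamma_r:x_i\in\mathbb{Z},\ |x_i|\leq e^\kappa\},
\end{equation}
where $1\leq r\leq\kappa$ and the $\gamma_i$ are nonzero integers with $|\gamma_i|\leq\exp(e^\kappa)$. Such a set has at most $\exp(\kappa^{O(1)})$ elements, each of absolute value at most $\exp\exp(\kappa^{O(1)})$. Conversely, any single integer of this size forms a $\kappa^{O(1)}$-structured set. The union or sumset of $\kappa^{O(1)}$ sets which are $\kappa$-structured is $\kappa^{O(1)}$-structured, and so is the product set of two. In this section implied constants depend only on $k$.

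\begin{lemma}\label{lem:round}
Let $\mathcal{H}$ be $\kappa$-structured, let $Q\leq\exp(e^\kappa)$ be a positive integer, and let $\omega(b)\leq k$. There is a nonempty finite family of triples of integers $(c',a',d')$, with $c'=\pm1$, such that:
\begin{enumerate}
\item the $d'$ are greater than $1$, pairwise coprime, and coprime to $b$;
\item $a'\equiv0$ and $d'\equiv1\pmod Q$;
\item all the $a'$ and $d'$ lie in a $\kappa^{O(1)}$-structured set;
\item\label{item:lines} for every $h\in\mathcal{H}$ and $s\in\mathbb{Z}$, the sum of $c'$ over the triples with $a'+d'h=s$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{H}$ be contained in \eqref{eq:box}, and let $\mathcal{B}_j$ be the set \eqref{eq:box} with the bound $e^\kappa$ replaced by $j\lfloor e^\kappa\rfloor$. Since $3\leq|\mathcal{B}_j|\leq(3je^\kappa)^\kappa$, there is some $j\leq\kappa^{O(1)}$ with $|\mathcal{B}_{j+1}|\leq\frac{11}{10}|\mathcal{B}_j|$. Put $\mathcal{B}=\mathcal{B}_j$.

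Let $h\in\mathcal{H}$. The involution $w\mapsto-h-w$ has at most one fixed point and preserves $w^2+hw$. It also preserves the set $\mathcal{B}\cup(-h-\mathcal{B})\subseteq\mathcal{B}_{j+1}$. Hence the number of values of $w^2+hw$ on $\mathcal{B}$ is at most
\[
\tfrac12\big(|\mathcal{B}_{j+1}|+1\big)\leq\tfrac34|\mathcal{B}|.
\]
We amplify this saving by passing to a Cartesian power. Choose a positive integer $N\leq\kappa^{O(1)}$ with
\begin{equation}\label{eq:N}
|\mathcal{H}|\,(3/4)^N\log(|\mathcal{B}|^N+1)<\log2.
\end{equation}
Let $Z=1+2\max\mathcal{B}$, and for $\mathbf{w}\in\mathcal{B}^N$ put
\[
u(\mathbf{w})=\sum_{i=1}^NZ^iw_i^2,\qquad\qquad v(\mathbf{w})=\sum_{i=1}^NZ^iw_i.
\]
The map $v$ is injective and $|v|<Z^{N+1}$. For each $h\in\mathcal{H}$, the map $u+hv$ takes at most $(3/4)^N|\mathcal{B}|^N$ values.

To each subset of $\mathcal{B}^N$ attach the list of the sizes of its intersections with the fibers of the maps $u+hv$, $h\in\mathcal{H}$. By \eqref{eq:N} there are fewer than $2^{|\mathcal{B}|^N}$ possible lists, so two different subsets have the same list. Let $c'(\mathbf{w})$ be the difference of their indicator functions, and let $\mathcal{W}\neq\emptyset$ be its support. Then $c'$ sums to zero on each of these fibers.

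Put $J=k|\mathcal{W}|+1$ and
\[
W=Q\cdot J!\prod_{\substack{\mathbf{w},\mathbf{w}'\in\mathcal{W}\\ \mathbf{w}\neq\mathbf{w}'}}|v(\mathbf{w})-v(\mathbf{w}')|.
\]
For an integer $v_0$ with $Z^{N+1}<v_0\leq Z^{N+1}+J$, and for $\mathbf{w}\in\mathcal{W}$, define
\[
a'(\mathbf{w})=Wu(\mathbf{w}),\qquad\qquad d'(\mathbf{w})=1+W(v_0+v(\mathbf{w})).
\]
Property (2) is clear, and (4) holds because $a'+d'h=W(u+hv)+(1+Wv_0)h$. Property (3) follows from the remarks before the lemma, since $W$ and $v_0$ are at most $\exp\exp(\kappa^{O(1)})$.

Each $d'$ exceeds $1$. A prime dividing two of the $d'$ would divide $W$, which is impossible. Finally, let $p\mid b$. If $p\mid W$, then $p$ divides no $d'$. Otherwise $p>J$, and there are at most $|\mathcal{W}|$ choices of $v_0$ for which $p$ divides some $d'$. Since $J>k|\mathcal{W}|$, some choice of $v_0$ gives property (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cancel}]
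We start with $Q=1$, $n_0=0$, and the single triple $(1,0,1)$. Suppose we have $Q$ coprime to $b$, an integer $n_0$, and triples $(c,a,d)$ satisfying property \eqref{item:triples} of the proposition. In one round we apply Lemma \ref{lem:round} to $Q$ and the set
\[
\mathcal{H}=\{a+dh:(c,a,d)\text{ is one of the triples},\ 1\leq h\leq K\}.
\]
The new triples are all those of the form
\[
(cc',\ a'+d'a,\ dd').
\]
The new modulus is $Q\prod d'$, which is coprime to $b$. The new residue class consists of the $n$ with $n\equiv n_0\pmod Q$ and $n\equiv-a'\pmod{d'}$ for every $(c',a',d')$. It exists by the Chinese remainder theorem.

For $n$ in the new class, each $\nu=(n+a')/d'$ is an integer congruent to $n_0$ modulo $Q$, and
\begin{equation}\label{eq:compose}
\frac{n+a'+d'a}{dd'}=\frac{\nu+a}d.
\end{equation}
The products $dd'$ are distinct, since $d\mid Q$ and $d'$ is coprime to $Q$. Thus property \eqref{item:triples} persists. Moreover, if \eqref{eq:cancel} holds for a given $m$ before the round, then by \eqref{eq:compose} it holds for that $m$ after the round.

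Next, suppose that $m$ is coprime to every $d'$ in this round. Let $n$ lie in the new class, fix $(c,a,d)$ and $1\leq h\leq K$, and put $h'=a+dh\in\mathcal{H}$. The number $d'$ divides $n+a'+d'h'$ and is coprime to $md$. Therefore
\[
m\ \Big|\ \frac{n+a'+d'a}{dd'}+h\qquad\text{if and only if}\qquad md\mid n+a'+d'h'.
\]
The condition on the right depends on $(c',a',d')$ only through $a'+d'h'$. By part \eqref{item:lines} of Lemma \ref{lem:round}, the sum of $c'$ over the triples satisfying it is zero. Hence \eqref{eq:cancel} holds for this $m$ after the round.

We perform $k+1$ rounds. The moduli $d'$ from different rounds are coprime, so every $m$ with $\omega(m)\leq k$ is coprime to all the moduli of some round. This proves property \eqref{item:cancel}. In the first round we may take $\kappa=\log K$, and each round replaces $\kappa$ by $\kappa^{O(1)}$. At the end, the $a_i$ and the distinct numbers $d_i$ lie in a $(\log K)^{O(1)}$-structured set, and $Q\leq\exp\exp((\log K)^{O(1)})$. This proves property \eqref{item:sizes}.
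\end{proof}

\end{document}
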